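\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rad}{\operatorname{Ind}_{Rad}}
\newcommand{\PH}{\operatorname{Ind}_{PH}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The radial index on arbitrary semi-analytic sets]{Poincar\'e-Hopf formulas for the radial index of 1-forms on arbitrary closed semi-analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

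\begin{abstract}
We express the radial index of a subanalytic $1$-form on an arbitrary closed semi-analytic or subanalytic germ in $\R^n$ as the Poincar\'e-Hopf index of one explicit vector field on $\R^n$. We also give formulas that use only analytic vector fields, and we show that a denominator $2^k$ is needed for $k$ inequalities. The general formula contains a large auxiliary exponent. We determine the systems of equations and inequalities for which a first-order formula without it exists.
\end{abstract}

\maketitle

\section{Introduction}
The Poincar\'e-Hopf index of an isolated zero of a vector field is a topological degree. If the zero is algebraically isolated, it is also the signature of a quadratic form ([EL], [Kh]). On a singular set $X$, the corresponding invariant of a $1$-form $\Omega$ is the radial index $\Rad(\Omega,0,X)$ of Ebeling and Gusein-Zade [EG2], which originates in the work of M.-H. Schwartz. Its definition uses a Whitney stratification and an auxiliary form that is not explicit. One would like to compute it directly from $\Omega$ and from a description of $X$.

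In [Du1], Dutertre writes the radial index as a combination of Poincar\'e-Hopf indices of vector fields on $\R^n$ in three situations. The first is that of orthants (Theorem 5.4 there). The second is that of a hypersurface $\{f=0\}$ with an isolated singularity and of its two sides (Theorems 7.2, 7.6, 7.10 and 7.14). Here $\nabla f$ or $\Omega$ must satisfy a framing hypothesis, Condition $(P')$, which for odd $n$ forces its index to vanish. The third is that of complete intersection curves cut by inequalities (Theorems 8.5 and 8.7). Quadratic forms related to the index have been studied on isolated complete intersection singularities [EG1] and on abelian quotient singularities [EG3]; see the survey [EG4]. For an exact form the problem amounts to computing the Euler characteristic of a Milnor fibre [EG2], and degree formulas allowing non-isolated singularities are given in [Sz] and [Du2]. We know of no published formula of this kind for a general $1$-form on a general semi-analytic set.

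In this paper we remove all the restrictions on $X$. Let $\varphi\ge 0$ be a subanalytic function of class $C^1$ whose zero set is $X$. For $X=\{f_1=\cdots=f_p=0,\ g_1\ge0,\ldots,g_k\ge 0\}$, one can take $2\varphi=\sum f_i^2+\sum\min(g_j,0)^2$. Let $\Omega$ be a subanalytic $1$-form with an isolated zero on $X$, let $V$ be its dual vector field and let $\rho=|x|^2$. Our main result, Theorem 4.3, says that for every large integer $q$:
$$\Rad(\Omega,0,X)=\PH\Big(\nabla\varphi+\rho^{q^{n+1}}\Big(V+\sum_{i=1}^n\rho^{q^i}\frac{\partial}{\partial x_i}\Big),0,\R^n\Big).$$
For polynomial data, any $q>D^n$ will do, where $D\ge2$ bounds the degrees of $V$ and of the polynomial pieces of $\nabla\varphi$. We do not claim that this bound is optimal.

The paper is arranged as follows. Section 2 contains the facts about the radial index that we need. In Section 3 we compute this index as a degree on a sphere, and in Section 4 we prove the main theorem. Section 5 deals with sets whose defining conditions are transverse outside the origin. This class contains all the sets treated in [Du1], as well as complete intersections of any dimension with an isolated singularity. For it, Theorems 5.2 and 5.4 give a single vector field with no auxiliary exponent, for every continuous $\Omega$ with an isolated zero. In particular Condition $(P')$ disappears (Corollary 5.3). When inequalities are present, these vector fields are only piecewise analytic. In Section 6 we replace them by one analytic vector field on $\R^{n+2k}$ whose index is $2^k\Rad(\Omega,0,X)$ (Theorem 6.1), or by several analytic vector fields on $\R^n$ (Theorem 6.4). In Section 7 we show that the factor $2^k$ is optimal (Theorem 7.1). We also show that the hypothesis of Theorem 5.4 is exactly the condition for a stable first-order formula without auxiliary exponent to exist (Theorem 7.2).

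Several ideas come from elsewhere. Sch\"urmann observed that the radial index is a microlocal intersection number in the sense of Kashiwara and Schapira (see the introduction of [EG2]). Fu [Fu] and Schmid and Vilonen [SV] obtain conormal cycles as limits of graphs of differentials. Proposition 3.2 is a degree version of this principle, which we prove directly. The use of a high power of $\rho$ to localize a degree is due to Szafraniec [Sz]. Penalty functions, the multiplier estimates of Section 5 (compare [GP]) and the condition of Mangasarian and Fromovitz [MF] are borrowed from optimization. A global Poincar\'e-Hopf theorem for regions defined by inequalities is proved in [SOA].

We write $B_r$ and $S_r$ for the closed ball and the sphere of radius $r$ centered at $0$, and $t^{\pm}=\max(\pm t,0)$. All $1$-forms are continuous, and $V(\omega)$ is the vector field dual to $\omega$. The index of a vector field $W$ at the origin is abbreviated to $\PH(W)$. ``Isolated zero'' means that there is no zero in a punctured neighborhood; if the point itself is not a zero, its index is $0$. Data are restricted to a small compact ball, and ``subanalytic'' means globally subanalytic. We use freely the curve selection lemma, dimension theory and the \L ojasiewicz inequalities ([BM], [DM]). In particular, a positive subanalytic function of $r>0$ is larger than some power of $r$ when $r$ is small.

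\section{The radial index of a 1-form}
Let $X\subset\R^n$ be a closed subanalytic set containing $0$. Let $\cS$ be a Whitney stratification of $X$ with subanalytic strata of class $C^2$. The set $\Lambda_\cS$ of pairs $(x,v)$ such that $x\in X$ and $v$ is orthogonal to the stratum through $x$ is subanalytic of dimension $n$. It is closed, by Whitney's condition (a). A point $x$ is a zero of $\omega$ on $X$, or an $\cS$-zero, if $(x,V(\omega)(x))\in\Lambda_\cS$.

To define the radial index at an isolated zero $P$, one changes $\omega$ in the interior of a small ball centered at $P$. The new form must have finitely many zeros and be, near each of them, a radial extension of its restriction to the stratum. Then $\Rad(\omega,P,X)$ is the sum of the Poincar\'e-Hopf indices of these restrictions. It depends neither on the new form nor on the stratification ([EG2, Section 1], [Du1, Section 4], [EG4, Section 2.1]). We only use the following two properties.
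\begin{itemize}
\item[(R1)] If $z$ is a subanalytic $C^2$ chart of $\R^n$ centered at $P\in X$, the radial form $\sum z_idz_i$ has index $1$ at $P$.
\item[(R2)] Let $P$ be an isolated zero of $\omega$ and let $B$ be a small ball centered at $P$. Suppose that $\omega'$ has finitely many zeros on $X\cap B$ and is homotopic to $\omega$ through forms with no zero on $X\cap\partial B$. Then the index of $\omega$ at $P$ is the sum of the indices of $\omega'$ at its zeros in $B$.
\end{itemize}
Property (R2) is the law of conservation of number. It follows at once from the definition: inserting the homotopy in a collar, we may assume that $\omega'=\omega$ near $\partial B$, and changing $\omega'$ near each of its zeros gives a form that computes both sides.

Let $\cT$ be a Whitney stratification of $X$ and let $Q$ lie in a stratum of dimension $m$. A subanalytic $C^2$ chart $z$ centered at $Q$ is called adapted if this stratum is $\{z_{m+1}=\cdots=z_n=0\}$. By Whitney's condition (b), the map $(z_1,\ldots,z_m,\sum_{i>m}z_i^2)$ is a submersion on the other strata near $Q$ ([Ma, Lemma 7.3]). So there is a neighborhood of $Q$ in which no form of the type
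\begin{equation}\label{model}
\sum_{i\le m}b_i\,dz_i+\sum_{i>m}z_i\,dz_i
\end{equation}
has a zero on another stratum.

\begin{definition}
The point $Q$ is an elementary zero of $\omega$, of sign $\sigma(Q)=\pm1$, if in some adapted chart $\omega=\sigma(Q)z_1dz_1+\sum_{i\ge2}z_idz_i$ near $Q$. We require $\sigma(Q)=1$ if $m=0$.
\end{definition}

By the remark above, elementary zeros are isolated.

\begin{lemma}
Let $B$ be a closed ball and let $\omega$ have no $\cT$-zero on $\partial B$. There is a form equal to $\omega$ near $\partial B$ whose $\cT$-zeros in $B$ are elementary and finite in number.
\end{lemma}
{\it Proof.} Suppose that the zeros lying on strata of dimension less than $m$ are already elementary and finite in number. Let $S$ be the union of the strata of dimension $m$. The zeros on $S\cap B$ cannot accumulate on a lower stratum, since the limit would be a non-isolated zero. So they form a compact subset of the interior of $B$. Choose a neighborhood $O$ of this subset whose closure misses $\partial B$ and the lower strata.

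On the manifold $S\cap O$, we make a compactly supported change of $\omega_{|S}$ so that its zeros become non-degenerate and finite in number. Since $GL_m(\R)$ has two components, we may also arrange that $\omega_{|S}=\pm z_1dz_1+\sum_{2\le i\le m}z_idz_i$ in an adapted chart at each zero. (For $m=0$ there is nothing to do.) We extend this change to $\R^n$ with compact support in $O$. Near each zero we then use a cut-off function to replace $\omega$ by the corresponding elementary form, which does not alter $\omega_{|S}$. We conclude by induction on $m$. $\hfill\Box$

\begin{lemma}
Let $i(\omega,Q)$ be an integer attached to isolated $\cT$-zeros and satisfying {\em (R1)} and {\em (R2)}. Then $i(\omega,Q)=\sigma(Q)$ at an elementary zero.
\end{lemma}
{\it Proof.} For $\sigma(Q)=1$ this is (R1). Otherwise $m\ge1$, and we consider the forms
$$\theta_{b,t}=\big(z_1(z_1-b)+t\big)dz_1+\sum_{i\ge2}z_idz_i,$$
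which are of type \eqref{model}. The form $\theta_{0,0}$ has an isolated zero at $Q$, and $\theta_{0,t}$ has no zero for $t>0$. For small $b>0$, the zeros of $\theta_{b,0}$ are $Q$ and $Q_b=(b,0,\ldots,0)$. By (R2), $i(\theta_{b,0},Q)+i(\theta_{b,0},Q_b)=0$. Near $Q$, the linear homotopy from $\theta_{b,0}$ to $\omega$ has no other zero. The same is true near $Q_b$ for the linear homotopy to the radial form $(z_1-b)dz_1+\sum_{i\ge2}z_idz_i$. Hence $i(\omega,Q)=-1$. $\hfill\Box$

If $\cT$ refines $\cS$, every $\cS$-zero is a $\cT$-zero, so Lemma 2.3 applies to the radial index.

\begin{corollary}
Let $X_1,\ldots,X_l$ be closed unions of strata of $\cT$ containing $0$, and let $\Omega$ have an isolated $\cT$-zero at $0$. If $\sum c_i\one_{X_i}=0$ near $0$, then $\sum c_i\Rad(\Omega,0,X_i)=0$.
\end{corollary}
{\it Proof.} Apply Lemma 2.2 to $\Omega$ on a small ball. By (R2) and Lemma 2.3, $\Rad(\Omega,0,X_i)=\sum_Q\one_{X_i}(Q)\sigma(Q)$. $\hfill\Box$

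\section{A degree formula for the radial index}
A {\em penalty function} for $X$ is a subanalytic function $\varphi\ge0$ of class $C^1$ whose zero set near $0$ is $X$. Every closed subanalytic set has one ([DM, 4.22]). A closed semi-analytic germ can be written ([BM, Section 2]) as a finite union
\begin{equation}\label{union}
X=\bigcup_\nu\big\{F_\nu=0,\ g_j\ge0\hbox{ for }j\in J_\nu\big\},\qquad J_\nu\subset\{1,\ldots,k\},
\end{equation}
where the maps $F_\nu$ and the functions $g_1,\ldots,g_k$ are analytic and vanish at $0$. In this case we take
\begin{equation}\label{phi}
\varphi=\frac12\prod_\nu\Big(|F_\nu|^2+\sum_{j\in J_\nu}(g_j^-)^2\Big).
\end{equation}
Higher powers of the $g_j^-$ would give vector fields of any finite class of differentiability.

By the curve selection lemma, the zero set of $\nabla\varphi$ near $0$ is $X$. For $x\in X$, let $N_\varphi(x)$ be the set of all limits of sequences $t_i\nabla\varphi(x_i)$ with $t_i\ge0$ and $x_i\to x$. The set of pairs $(x,v)$ with $v\in N_\varphi(x)$ is closed. We say that $\omega$ is {\em $\varphi$-regular} at $x$ if $-V(\omega)(x)\notin N_\varphi(x)$.

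By the existence of Thom stratifications for subanalytic functions ([KR], [Lo]), $\cS$ has a Whitney refinement $\cT$ that satisfies Thom's condition for $\varphi$ along $X$. This means that $N_\varphi(x)$ is orthogonal to the stratum through $x$, for all $x\in X$. We fix such a $\cT$. A form is then $\varphi$-regular at every point that is not a $\cT$-zero. Note that an isolated $\cS$-zero need not be an isolated $\cT$-zero.

\begin{lemma}
Let $K$ be a compact set close to $0$. Let $\omega_s$, $s\in[0,1]$, be a continuous family of forms that are $\varphi$-regular on $X\cap K$. For all small $\eps>0$ and all $s$, the vector field $\eps V(\omega_s)+\nabla\varphi$ has no zero on $K$.
\end{lemma}
{\it Proof.} Otherwise we find zeros $x_i\to x$ with $\eps_i\to0$ and $s_i\to s$. Then $\nabla\varphi(x)=0$, so $x\in X$, and $-V(\omega_s)(x)=\lim\nabla\varphi(x_i)/\eps_i\in N_\varphi(x)$. $\hfill\Box$

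If $B$ is a ball and $\omega$ is $\varphi$-regular on $X\cap\partial B$, we denote by $J(\omega,B)$ the degree of $\eps V(\omega)+\nabla\varphi$ on $\partial B$ for small $\eps>0$.

For small $r$, the sphere $S_r$ is transverse to the strata of $\cT$, so the part of $\Lambda_\cT$ lying over $S_r$ has dimension at most $n-1$. This gives the following fact.
\begin{itemize}
\item[(G)] If $\omega$ is subanalytic, then $\omega+\sum a_idx_i$ has no $\cT$-zero on $S_r$ for all $a\in\R^n$ outside a nowhere dense set.
\end{itemize}

\begin{proposition}
Let $\Omega$ have an isolated zero at $0$ on $X$ and let $r$ be small. Let $\omega$ be $\varphi$-regular on $X\cap S_r$ and homotopic to $\Omega$ through forms with no $\cS$-zero on $S_r$. Then $\Rad(\Omega,0,X)=J(\omega,B_r)$.
\end{proposition}
{\it Proof.} For an isolated $\cT$-zero $Q$ of a form $\theta$, put $j(\theta,Q)=J(\theta,B)$, where $B$ is a small ball centered at $Q$. By Lemma 3.1, $J$ is invariant under homotopies with no $\cT$-zero on the boundary. If $\theta$ has finitely many $\cT$-zeros in a ball, none of them on the boundary, then $J$ is the sum of the numbers $j(\theta,Q)$. To see this, apply Lemma 3.1 to the complement of small open balls around the zeros. So $j$ satisfies (R2).

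Let $z$ be a chart as in (R1), centered at $Q\in X$, and let $\eta=|z|^2/2$. Along a subanalytic arc issuing from $Q$, the derivative of $\eta$ is positive and that of $\varphi$ is non-negative, for small positive values of the parameter. By the curve selection lemma, there is a punctured neighborhood of $Q$ in which $\nabla\eta+s\nabla\varphi\ne0$ for all $s\ge0$. So $j(d\eta,Q)$ is the Poincar\'e-Hopf index of $\nabla\eta$, which is $1$. Thus $j$ satisfies (R1).

The hypotheses on $\omega$ and the number $J(\omega,B_r)$ are stable under uniformly small perturbations. By polynomial approximation and (G), we may assume that $\omega$ has no $\cT$-zero on $S_r$. By Lemma 2.2, we may assume that its $\cT$-zeros in $B_r$ are elementary. Lemma 2.3, applied to $j$ and to the radial index, shows that both sides are equal to $\sum_Q\sigma(Q)$. $\hfill\Box$

\section{The radial index on a closed subanalytic set}
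We now make the small parameters of Section 3 depend on $x$. For $C\ge1$ and $0<\tau<1$, let
$$K(C,\tau)=\big\{(t_0,\ldots,t_m)\ \big|\ 0<t_0\le\tau,\ 0<t_i\le t_{i-1}^C\hbox{ for }1\le i\le m\big\}.$$
This set is convex in logarithmic coordinates. Hence it is connected, and so are its slices $\{t_0=\hbox{constant}\}$. It contains $(t,t^q,t^{q^2},\ldots,t^{q^m})$ whenever $0<t\le\tau$ and $q\ge C$.

\begin{lemma}
A subanalytic set $\Sigma\subset\R^{m+1}$ of dimension at most $m$ is disjoint from some $K(C,\tau)$.
\end{lemma}
{\it Proof.} This is clear for $m=0$. For $m\ge1$ and $t'\in\R^m$, put
$$\psi(t')=\inf\big(\{1\}\cup\{s>0\ |\ (t',s)\in\Sigma\}\big).$$
The points $t'$ at which $\psi$ is discontinuous, or over which $\Sigma$ has an infinite fibre, form a subanalytic set of dimension less than $m$. By induction this set misses some $K'=K(C',\tau')\subset\R^m$. On $K'$, the function $\psi$ is positive and continuous. For small $s>0$, the slice $K'\cap\{t_{m-1}=s\}$ is compact and non-empty. The minimum of $\psi$ on it is a positive subanalytic function of $s$, so it exceeds $s^{C''}$ for $s\le\tau''$. We take $C=\max(C',C'')$ and $\tau=\min(\tau',\tau'')$. $\hfill\Box$

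\begin{lemma}
Let $R(t_0,\ldots,t_m)$ be a non-zero polynomial of degree at most $\delta$ in each of $t_0,\ldots,t_{m-1}$. For small $\tau$, one term of $R$ has, everywhere on $K(\delta+1,\tau)$, an absolute value larger than the sum of the absolute values of the other terms.
\end{lemma}
{\it Proof.} Let $t^\alpha$ be the smallest monomial of $R$ for the lexicographic order that starts with the last variable. Let $t^\beta$ be another monomial of $R$ and let $j$ be the last index with $\beta_j\ne\alpha_j$. Using $t_it_{i-1}^{-\delta}\le t_{i-1}$ repeatedly, we get $t^{\beta-\alpha}\le t_j\prod_{i<j}t_i^{-\delta}\le t_0\le\tau$. $\hfill\Box$

For a form $\Omega$ and an integer $q\ge1$, we define:
$$\Omega_q=\Omega+\sum_{i=1}^n\rho^{q^i}dx_i,\qquad W_q=\nabla\varphi+\rho^{q^{n+1}}V(\Omega_q).$$

\begin{theorem}
Let $X\subset\R^n$ be a closed subanalytic set containing $0$ and let $\varphi$ be any penalty function for $X$. Let $\Omega$ be a subanalytic $1$-form with an isolated zero at $0$ on $X$. For all large $q$, the vector field $W_q$ has an isolated zero at the origin and
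$$\Rad(\Omega,0,X)=\PH(W_q).$$
Suppose moreover that $\Omega$ is polynomial and that at each point $\nabla\varphi$ agrees with one of finitely many polynomial maps. If all these have degree at most $D$, with $D\ge2$, then the conclusion holds for every $q>D^n$.
\end{theorem}
{\it Proof.} Put $V=V(\Omega)$, fix a small $r_0$, and let
$$\Sigma=\big\{\big(\rho(x),\,-V(x)-\eps^{-1}\nabla\varphi(x),\,\eps\big)\ \big|\ x\in B_{r_0},\ 0<\eps\le1\big\}\subset\R\times\R^n\times\R.$$
This set is subanalytic of dimension at most $n+1$. By Lemma 4.1, it misses some $K=K(C,\tau)$ with $\tau\le r_0^2$. In other words, if $(r^2,a,\eps)\in K$, then $\eps(V+a)+\nabla\varphi$ has no zero on $S_r$. Since $K$ is connected, the degree of this vector field on $S_r$ is a constant $d$.

Fix a small $r$. The set of $a$ such that $(r^2,a,\eps)\in K$ for all small $\eps>0$ has interior points arbitrarily close to $0$. By (G), we can choose $a$ in this set so that $\omega=\Omega+\sum a_idx_i$ has no $\cT$-zero on $S_r$. We take $a$ so small that the segment from $\Omega$ to $\omega$ has no $\cS$-zero on $S_r$. Proposition 3.2 gives
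$$d=J(\omega,B_r)=\Rad(\Omega,0,X).$$
For $q\ge C$ and $r^2\le\tau$, the restriction of $W_q$ to $S_r$ is the vector field attached to the point $(r^2,r^{2q},\ldots,r^{2q^{n+1}})$ of $K$. So it has no zero and its degree is $d$. This proves the first assertion.

For the second we use Perron's theorem (see [Pl]): over any field, $n+1$ polynomials in $n$ variables of positive degrees $d_0,\ldots,d_n$ satisfy a non-zero polynomial relation of weighted degree at most $d_0\cdots d_n$, the weights being the $d_i$. Let $P$ be one of the polynomial maps representing $\nabla\varphi$. We apply the theorem over $\R(\eps)$ to $\rho$ and the components of $-V-\eps^{-1}P$. If one of these components is constant in $x$, there is a linear relation instead. After clearing denominators, we get a non-zero real polynomial $R_P(t_0,a,\eps)$ of degree at most $D^n$ in $t_0$ and at most $2D^{n-1}\le D^n$ in each $a_i$. The set $\Sigma$ lies in the union of the zero sets of the $R_P$. By Lemma 4.2, we can take $C=D^n+1$. $\hfill\Box$

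For a set defined by a conjunction of polynomial equations and weak inequalities of degree at most $d$, the pieces of $\nabla\varphi$ have degree at most $2d-1$. The bound on $q$ is then independent of the number of conditions.

The terms $\rho^{q^i}dx_i$ can often be omitted.

\begin{proposition}
Assume in addition that $\Omega$ is $\varphi$-regular on $X\setminus\{0\}$ near $0$. This holds if $0$ is an isolated $\cT$-zero. Then for all large $N$:
$$\Rad(\Omega,0,X)=\PH\big(\nabla\varphi+\rho^NV(\Omega)\big).$$
\end{proposition}
{\it Proof.} Let $e(r)$ be the infimum of $1$ and of the $\eps>0$ for which $\eps V(\Omega)+\nabla\varphi$ vanishes somewhere on $S_r$. This subanalytic function is positive by Lemma 3.1. So $r^{2N}<e(r)$ for large $N$ and small $r$, and Proposition 3.2 applies. $\hfill\Box$

\medskip
\noindent{\bf Examples}

$\bullet$ In $\R^3$, let $X=\{x_1x_2=0\}$, which is singular along a line, and let $\Omega=-\sum x_idx_i$. The vector field of Proposition 4.4 is
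$$\big(x_1(x_2^2-\rho^N),\ x_2(x_1^2-\rho^N),\ -\rho^Nx_3\big).$$
For $N\ge2$, its restriction to $\{x_3=0\}$ has index $-3$, and the last component contributes a factor $-1$. So $\Rad(\Omega,0,X)=3$. This is $1$ minus the Euler characteristic of the link, in agreement with [EG2, Theorem 2].

$\bullet$ The terms $\rho^{q^i}dx_i$ cannot always be omitted. In $\R^3$, let $\varphi=z^2(3z^2-8yz+6y^2)$, so that $X=\{z=0\}$. The form $dy$ has no zero on $X$. On the plane $\{z=y\}$ we have $\nabla\varphi=(0,4y^3,0)$. Hence $\nabla\varphi+\rho^N\partial/\partial y$ vanishes on the curve $\{z=y,\ 4y^3+(x^2+2y^2)^N=0\}$. For every $N\ge2$, the origin is a non-isolated point of this curve.

\section{1-forms on sets defined by transverse conditions}
In this section $\Omega$ is only assumed to be continuous, with an isolated zero at $0$ on $X$. We write $V=V(\Omega)$.

\begin{lemma}
Let $u$ be a continuous vector field such that, near $0$, we have $\langle u,\nabla\varphi\rangle\ge0$ everywhere and $\langle u,V\rangle>0$ on $X\setminus\{0\}$. Then $u+\nabla\varphi$ has an isolated zero at the origin and $\Rad(\Omega,0,X)=\PH(u+\nabla\varphi)$.
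\end{lemma}
{\it Proof.} For $x\in X$, every $v\in N_\varphi(x)$ satisfies $\langle u(x),v\rangle\ge0$. So $\Omega$ is $\varphi$-regular on $X\setminus\{0\}$. Fix a small $r$ and consider on $S_r$ the homotopy
$$Y_s=su+(1-s)\eps V+\nabla\varphi,\qquad 0\le s\le1.$$
On the open set $O=\{\langle u,V\rangle>0\}$, we have $\langle Y_s,u\rangle>0$. The compact set $S_r\setminus O$ misses $X$, so on it $\langle Y_s,\nabla\varphi\rangle\ge|\nabla\varphi|^2-\eps|V||\nabla\varphi|>0$ for small $\eps$. Hence $u+\nabla\varphi$ has no zero on $S_r$, and its degree there is $J(\Omega,B_r)$. We conclude by Proposition 3.2. $\hfill\Box$

Let $H=(f_1,\ldots,f_p,g_1,\ldots,g_k)$ be a subanalytic map of class $C^1$ with $H(0)=0$, and let
$$X=X(H)=\{f_1=\cdots=f_p=0,\ g_1\ge0,\ldots,g_k\ge0\}.$$
With $\varphi$ as in \eqref{phi}, we have $\nabla\varphi=\sum f_i\nabla f_i-\sum g_j^-\nabla g_j$. Let $A$ be the Jacobian matrix of $H$ and put
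$$e=(0,\ldots,0,g_1^+,\ldots,g_k^+)\in\R^{p+k},\qquad E=\operatorname{diag}(e),\qquad M=AA^T+E.$$
A component of $H$ that vanishes at $x\in X$ attains its minimum over $X$ there. So its differential at $x$ vanishes on the stratum through $x$, and we get:
\begin{equation}\label{kkt}
\hbox{if $x\in X$, $V(x)=A^T\lambda$ and $E\lambda=0$, then $x$ is a zero of $\Omega$ on $X$.}
\end{equation}

\begin{theorem}
Assume that at each point of $X\setminus\{0\}$ near $0$, the gradients of the components of $H$ that vanish at this point are linearly independent. Then the vector field
$$W=\det(M)\,V-A^T\adj(M)\,AV+\sum_{i=1}^pf_i\nabla f_i-\sum_{j=1}^kg_j^-\nabla g_j,$$
where $\adj(M)$ is the adjugate matrix, has an isolated zero at the origin, and $\Rad(\Omega,0,X)=\PH(W)$.
\end{theorem}
{\it Proof.} Let $u=\det(M)V-A^T\adj(M)AV$. Since $AA^T=M-E$, we have $Au=E\adj(M)AV$. So $u$ is orthogonal to every $\nabla f_i$, and to $\nabla g_j$ wherever $g_j\le0$. Hence $\langle u,\nabla\varphi\rangle=0$.

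On $X\setminus\{0\}$, the hypothesis says that $M$ is positive definite. Put $\lambda=M^{-1}AV$ and $v=V-A^T\lambda$. Then $u=\det(M)v$ and $Av=E\lambda$, so
$$\langle v,V\rangle=|v|^2+\langle E\lambda,\lambda\rangle.$$
This is positive by \eqref{kkt}, and Lemma 5.1 applies. $\hfill\Box$

The orthants, hypersurfaces, half-spaces and curves of [Du1] all satisfy the hypothesis of Theorem 5.2. Let us spell out the case of hypersurfaces. Let $f:(\R^n,0)\to(\R,0)$ be analytic with an isolated critical point, and put
$$\ell=\langle\nabla f,V\rangle,\qquad V^\perp=|\nabla f|^2V-\ell\nabla f,$$
$$W_f=V^\perp+f\nabla f,\qquad Y_f=V^\perp+f\ell\,\nabla f.$$

\begin{corollary}
If $\Omega$ has an isolated zero at $0$ on $f^{-1}(0)$, then
$$\Rad(\Omega,0,f^{-1}(0))=\PH(W_f).$$
If $V$ also has an isolated zero at the origin, then so has $Y_f$, and
$$2\Rad(\Omega,0,\{f\ge0\})=\PH(V)+\PH(W_f)+\PH(Y_f)-\PH(\nabla f).$$
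\end{corollary}
{\it Proof.} The first formula is Theorem 5.2 with $p=1$ and $k=0$. With $p=0$ and $k=1$, the vector field of Theorem 5.2 is $V^\perp+f^+V-f^-\nabla f$. On a small sphere $S_r$, it equals
$$\big(1+f^+|\nabla f|^{-2}\big)V^\perp+\psi_0\nabla f,\qquad\psi_0=f^+\ell\,|\nabla f|^{-2}-f^-.$$
Neither $f$ nor $\ell$ vanishes on $Z=S_r\cap\{V^\perp=0\}$. So $Z$ splits into four compact pieces according to their signs.

For a continuous function $\psi$ that does not vanish on $Z$, let $\delta(\psi)$ be the degree of $V^\perp+\psi\nabla f$ on $S_r$. The map $(x,s)\mapsto V^\perp(x)+s\nabla f(x)$ on $S_r\times\R$ has zero set $Z\times\{0\}$. Suppose that $\psi$ has constant sign on each piece, and consider the region between the graph of $\psi$ and that of a large constant. We see that $\delta(1)-\delta(\psi)$ is the sum of the local degrees of this map around the pieces on which $\psi<0$.

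Now $\psi_0<0$ exactly on the three pieces where $f<0$ or $\ell<0$. On each of these, exactly two of the functions $f$, $\ell$, $f\ell$ are negative. Therefore
$$2\delta(\psi_0)=\delta(\ell)+\delta(f)+\delta(f\ell)-\delta(1).$$
Since $\delta(\psi_0)=\Rad(\Omega,0,\{f\ge0\})$, $\delta(\ell)=\PH(V)$ and $\delta(1)=\PH(\nabla f)$, this is the second formula. $\hfill\Box$

If we accept a semi-algebraic expression in place of a polynomial one, linear independence can be weakened. Let $\Gamma=\R^p\times[0,\infty)^k$ and
$$\Delta=\min\big\{|A^T\lambda|+\langle e,\lambda\rangle\ \big|\ \lambda\in\Gamma,\ |\lambda|=1\big\}.$$
The Mangasarian-Fromovitz condition outside the origin reads:
\begin{itemize}
\item[(MF)] $\Delta>0$ at every point of $X\setminus\{0\}$ near $0$.
\end{itemize}
Where $\Delta>0$, the convex function $\lambda\mapsto|V-A^T\lambda|^2+2\langle e,\lambda\rangle$ tends to infinity on $\Gamma$, locally uniformly in $(A,e,V)$. It is strictly convex in $A^T\lambda$, so all its minimizers give the same vector $v=V-A^T\lambda$. It follows that $v$ is a continuous semi-algebraic function of $(A,e,V)$. Comparison with $\lambda=0$ gives $|v|\le|V|$. Hence $\Delta v$ extends continuously by $0$ to $\{\Delta=0\}$.

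\begin{theorem}
If {\em (MF)} holds, then $\Delta v+\nabla\varphi$ has an isolated zero at the origin and $\Rad(\Omega,0,X)=\PH(\Delta v+\nabla\varphi)$.
\end{theorem}
{\it Proof.} At a minimizer $\lambda$, we have $\langle v,\nabla f_i\rangle=0$ and $\langle v,\nabla g_j\rangle\le g_j^+$, with equality when $\lambda_{p+j}>0$. Hence
$$\langle v,\nabla\varphi\rangle=-\sum_jg_j^-\langle v,\nabla g_j\rangle\ge0,\qquad\langle v,V\rangle=|v|^2+\langle e,\lambda\rangle.$$
The last quantity is positive on $X\setminus\{0\}$ by \eqref{kkt}, and Lemma 5.1 applies. $\hfill\Box$

\medskip
\noindent{\bf Examples}

$\bullet$ Let $n$ be odd, let $f$ be a non-degenerate quadratic form and let $V$ be an invertible linear vector field such that $\Omega$ has an isolated zero on $f^{-1}(0)$. By [Du1, Proposition 6.1], neither $\nabla f$ nor $V$ satisfies Condition $(P')$. Corollary 5.3 applies, and $W_f$ is a homogeneous cubic vector field.

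$\bullet$ Let $X=[0,\infty)^k\subset\R^k$ and $\Omega_c=\sum c_jdx_j$, with all $c_j\ne0$. The $j$-th component of $W$ is $\det(M)c_jx_j^+/(1+x_j^+)-x_j^-$. So $W$ is homotopic to the product of the one-variable fields $c_jx_j^+-x_j^-$. Hence $\Rad(\Omega_c,0,X)$ is $1$ if all the $c_j$ are positive, and $0$ otherwise.

\section{Analytic vector fields}
Let $X$ be given by \eqref{union} and let $\Omega$ be analytic, with an isolated zero at $0$ on $X$. Let $W$ be the vector field of Theorem 4.3 or, when it applies, of Theorem 5.2. In both cases $W(x)=P(x,g^+(x),g^-(x))$, where $P$ is analytic and $g^\pm=(g_1^\pm,\ldots,g_k^\pm)$. With $z_j=u_j+\sqrt{-1}\,v_j$, we define an analytic vector field on $\R^n\times\mathbb{C}^k=\R^{n+2k}$ by
$$\widehat W(x,z)=\big(P(x,u_1^2,\ldots,u_k^2,v_1^2,\ldots,v_k^2),\ z_1^2-g_1(x),\ldots,z_k^2-g_k(x)\big).$$

\begin{theorem}
The vector field $\widehat W$ has an isolated zero at the origin, and
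$$2^k\Rad(\Omega,0,X)=\PH(\widehat W).$$
\end{theorem}
{\it Proof.} Since $g_j$ is real, the equation $z_j^2=g_j(x)$ implies $u_j^2=g_j^+(x)$ and $v_j^2=g_j^-(x)$. So the linear homotopy from $\widehat W$ to $(W(x),z_1^2-g_1(x),\ldots,z_k^2-g_k(x))$ vanishes only when $W(x)=0$ and $z_j^2=g_j(x)$ for all $j$. Near the origin this forces $x=0$ and $z=0$. The homotopy $(W(x),z_1^2-sg_1(x),\ldots,z_k^2-sg_k(x))$ has no other zero either. For $s=0$ the index is $2^k\PH(W)$. $\hfill\Box$

\begin{remark}
{\em Let $w$ denote the coordinates of $\R^{n+2k}$. For large $L$, the \L ojasiewicz inequality shows that $\widehat W$ has the same index as the sum of its Taylor polynomial of degree $L-1$ and of $\sum w_i^L\partial/\partial w_i$. This polynomial vector field has finitely many complex zeros. By [EL] and [Kh], $2^k\Rad(\Omega,0,X)$ is therefore the signature of the quadratic form on its local algebra at $0$.}
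\end{remark}

It is also possible to stay in $\R^n$, as in [Du1], at the price of using several analytic vector fields.

\begin{lemma}
Let $h:(\R^n,0)\to(\R,0)$ be analytic. Let $\cT$ be a Whitney stratification of a neighborhood of $0$ in $\R^n$ that is compatible with the sign of $h$ and satisfies Thom's condition for $h^2$ along $h^{-1}(0)$. Let $\omega$ be a subanalytic form with an isolated $\cT$-zero at $0$. For large $L$, the function $f=h+\rho^L$ has an isolated critical point, $\omega$ has an isolated zero on $f^{-1}(0)$, and
$$\Rad(\omega,0,\{h\ge0\})=\Rad(\omega,0,\{f\ge0\}).$$
\end{lemma}
{\it Proof.} The vector field $V=V(\omega)$ has no zero outside the origin. By Thom's condition, the infimum of $|h|+\dist(V,\R\nabla h)$ on $S_r\cap\{h\ne0\}$ is positive for small $r$. Hence there is $c>0$ such that, near $0$,
\begin{equation}\label{angle}
0<|h|\le\rho^c\ \Longrightarrow\ \dist(V,\R\nabla h)\ge\rho^c.
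\end{equation}
We also have $|\nabla h|\ge|h|^\theta$ near $0$, for some $\theta\in(0,1)$. Take $L$ such that $L(1-\theta)>c+\frac12$, and put $h_s=h+s\rho^L$ for $s\in[0,1]$.

Consider a point close to $0$ at which $h\ne0$ and $|h|\ge s\rho^L$. There $|\nabla h|\ge s\rho^{L\theta}$, so
$$|\nabla h_s-\nabla h|\le2L\rho^{L(1-\theta)-1/2}|\nabla h|=o(\rho^c)|\nabla h|.$$
Thus $|\nabla h_s|\ge\frac12|\nabla h|>0$. If moreover $|h|\le\rho^c$, then \eqref{angle} shows that $V\notin\R\nabla h_s$. The critical points of $f$ near $0$ lie in $f^{-1}(0)$, where $|h|=\rho^L$. Taking $s=1$, we get the first two assertions.

Put $\varphi_s=\frac12(h_s^-)^2$. The form $\omega$ is $\varphi_0$-regular and $\varphi_1$-regular outside the origin. Fix a small $r$, and suppose that $\eps V+\nabla\varphi_s=\eps V-h_s^-\nabla h_s$ vanishes at a point of $S_r$. At this point $h_s<0$ and $V\in\R\nabla h_s$, so $|h|>\rho^c$ by the above. Then $|\nabla\varphi_s|\ge\frac12(\rho^c-\rho^L)\rho^{c\theta}$, which is impossible for small $\eps$. So the degree on $S_r$ does not depend on $s$, and we conclude by Proposition 3.2. $\hfill\Box$

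Suppose that the closed set $X$ is described by sign conditions on analytic functions $h_1,\ldots,h_l$ vanishing at $0$. Multiplying out the identities
$$2\cdot\one_{\{\pm h>0\}}=\sgn h^2\pm\sgn h,\qquad\one_{\{h=0\}}=1-\sgn h^2,$$
we obtain integers $c_\alpha$ such that
$$2^l\,\one_X=\sum_{\alpha\in\{0,1,2\}^l}c_\alpha\sgn h^\alpha,\qquad h^\alpha=h_1^{\alpha_1}\cdots h_l^{\alpha_l}.$$
Put $I_q(f)=\PH(W_f)+\PH(Y_f)-\PH(\nabla f)$, where $W_f$ and $Y_f$ are built from the form $\Omega_q$.

\begin{theorem}
If $q$ is large, and $L$ is large with respect to $q$, all the indices below are defined and
$$2^{l+1}\Rad(\Omega,0,X)=2c_0\PH(V(\Omega_q))+\sum_{\alpha\ne0}c_\alpha\big[I_q(\rho^L+h^\alpha)-I_q(\rho^L-h^\alpha)\big].$$
\end{theorem}
{\it Proof.} Choose a stratification $\cT$ that refines $\cS$ on $X$ and satisfies the hypothesis of Lemma 6.3 for all $h^\alpha$ with $\alpha\ne0$. The set
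$$\{(\rho(x),v-V(\Omega)(x))\ |\ (x,v)\in\Lambda_\cT\}\subset\R^{n+1}$$
has dimension at most $n$, so it misses some $K(C,\tau)$. For $q\ge C$, the form $\Omega_q$ therefore has an isolated $\cT$-zero at $0$. The slice $\{t_0=r^2\}$ of $K(C,\tau)$ is connected and contains points $(r^2,a)$ with $a$ arbitrarily small. So $\Omega_q$ is homotopic to $\Omega$ through forms with no $\cS$-zero on $S_r$. By (R2), the two forms have the same radial index on $X$.

Since $\sgn h=\one_{\{h\ge0\}}-\one_{\{-h\ge0\}}$, Corollary 2.4 gives
\begin{align*}
2^l\Rad(\Omega_q,0,X)={}&c_0\PH(V(\Omega_q))\\
&+\sum_{\alpha\ne0}c_\alpha\big[\Rad(\Omega_q,0,\{h^\alpha\ge0\})-\Rad(\Omega_q,0,\{-h^\alpha\ge0\})\big].
\end{align*}
It remains to apply Lemma 6.3 and Corollary 5.3 to each term. $\hfill\Box$

\section{Optimality of the formulas}
We first show that the factor $2^k$ in Theorem 6.1, which also occurs in [Du1, Theorem 5.4], cannot be reduced. The argument is a divisibility property of algebraically constructible functions, of the kind studied in [MP].

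\begin{theorem}
Let $X=[0,\infty)^k$ and $\Omega_c=\sum c_jdx_j$. Let $\Phi_{1,c},\ldots,\Phi_{l,c}$ be polynomial vector fields on Euclidean spaces of any dimensions, with coefficients polynomial in $c$. Assume that for all $c\in(\R\setminus\{0\})^k$ they vanish at the origin, that this zero is isolated, and that
$$m\Rad(\Omega_c,0,X)=\sum_{i=1}^lm_i\PH(\Phi_{i,c}),$$
with fixed integers $m,m_1,\ldots,m_l$. Then $2^k$ divides $m$.
\end{theorem}
{\it Proof.} Parusi\'nski and Szafraniec [PS] proved that, in a polynomial family of vector fields with an isolated zero parametrized by a real algebraic set, the index is a finite sum of signs of polynomials in the parameter. We apply this on $\{(c,c')\ |\ c_jc_j'=1\hbox{ for all }j\}$ and clear denominators by even monomials. The right-hand side becomes a finite sum of terms $\sgn R(c)$, where the $R$ are non-zero polynomials.

By Lemma 4.2, there is a point $t\in(0,1)^k$ at which each $R$ has a dominant term. At the $2^k$ points $(\pm t_1,\ldots,\pm t_k)$, the sign of $R$ is the sign of this term. So the sum of $\sgn R$ over these points is $0$ or $\pm2^k$. By the last example of Section 5, the sum of the left-hand side over the same points is $m$. $\hfill\Box$

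We turn to the auxiliary exponent. A {\em first-order formula} consists of finitely many rational numbers $c_i$ and continuous subanalytic maps $\Phi_i$. It holds for $(H,\Omega)$ if each vector field
$$(x,y)\mapsto\Phi_i\big(x,y,H(x),DH(x),V(\Omega)(x)\big)$$
on $\R^n\times\R^{n_i}$ has an isolated zero at the origin, and if the sum of their indices, weighted by the $c_i$, is $\Rad(\Omega,0,X(H))$. Theorems 5.2 and 5.4 are first-order formulas. We say that a subanalytic $C^1$ map $H'$ is {\em $L$-close} to $H$ if $|H'-H|+|DH'-DH|=O(|x|^L)$.

\begin{theorem}
For an analytic map $H$ with $H(0)=0$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $H$ satisfies {\em (MF)};
\item[(b)] for some $L$, one first-order formula holds for all pairs $(H',\Omega)$ such that $H'$ is $L$-close to $H$ and $\Omega$ has an isolated zero on $X(H')$.
\end{itemize}
\end{theorem}
{\it Proof.} If (a) holds, then $\Delta+\sum|f_i|+\sum g_j^-$ is positive outside the origin, hence larger than a power of $|x|$. It is a Lipschitz function of $(H,DH)$. So for large $L$, every $H'$ that is $L$-close to $H$ satisfies (MF), and Theorem 5.4 gives (b).

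Suppose that (a) fails. By the curve selection lemma, there are subanalytic $C^1$ arcs $\gamma(r)\in X(H)$ and $\lambda(r)\in\Gamma$, defined for small $r>0$, such that
$$|\gamma(r)|=r,\quad|\lambda(r)|=1,\quad DH(\gamma(r))^T\lambda(r)=0,\quad\langle\lambda(r),H(\gamma(r))\rangle=0.$$
Their Puiseux expansions give $\gamma'=O(1)$ and $\lambda'=O(1/r)$. Write $\lambda=\lambda(|x|)$ and $\delta=|x-\gamma(|x|)|$. By Taylor's formula, $|\langle\lambda,H(x)\rangle|\le\kappa\delta^2$ for some constant $\kappa$.

Let $\beta:\R\to[0,1]$ be a semi-algebraic $C^1$ function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For an integer $L\ge1$, put $s=\delta^2/|x|^{2L}$ and
$$H'=H-(\kappa+1)\delta^2\beta(s)\lambda,\qquad H''=H'-|x|^{2L}\beta(2s)\lambda.$$
The added terms are supported in $\{s\le2\}$. They are $O(|x|^{2L})$, and their derivatives are $O(|x|^L)$. So $H'$ and $H''$ extend to the origin and are $L$-close to $H$.

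On $\{s\ge1\}$ we have $H'=H''$. On $\{s\le1\}$ we have
$$\langle\lambda,H'\rangle\le-\delta^2,\qquad\langle\lambda,H''\rangle<0,$$
and $H'=H$ on the arc $\gamma$. Since $\lambda\in\Gamma$, we have $\langle\lambda,H'\rangle\ge0$ on $X(H')\setminus\{0\}$, and likewise for $H''$. Hence $X(H')$ is the union of $X(H'')$ and of the closure $\overline\gamma$ of the arc, and these two sets meet only at $0$.

The form $-d\rho$ has an isolated zero for every subanalytic stratification, by the curve selection lemma. Its radial index is $0$ on $\overline\gamma$ ([Du1, Lemma 8.1]) and $1$ on $\{0\}$. Corollary 2.4 gives
\begin{equation}\label{jump}
\Rad(-d\rho,0,X(H'))=\Rad(-d\rho,0,X(H''))-1.
\end{equation}

Now consider a first-order formula that holds for $(H,-d\rho)$. The norms of its vector fields are bounded below by a power of $|(x,y)|$, and the maps $\Phi_i$ are H\"older on compact sets. So for all large $L$, the indices of these vector fields do not change when $H$ is replaced by $H'$ or $H''$. By \eqref{jump}, the formula fails for one of them. Thus (b) fails. $\hfill\Box$

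\medskip
\noindent{\bf Example}

$\bullet$ Higher derivatives do not give a general formula without exponent either, even for polynomial data. In $\R^2$, the form $-d\rho$ has radial index $-1$ on $\{x_2^2=0\}$ and $1$ on $\{x_2^2+x_1^{2L}=0\}$, for every $L$. The last paragraph of the proof above applies to these equations, whatever finite number of derivatives the maps $\Phi_i$ involve. So some ingredient that depends on the data, such as the exponent $q$ in Theorem 4.3, is unavoidable.

\end{document}
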